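\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainresult}{Main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{Optimal Quantum Local Certification of Graph Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

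\begin{document}

\begin{abstract}
In local certification, a prover convinces the nodes of a network that a global
property holds by giving each of them a certificate, which they check in one
round of communication. With classical certificates, $\Theta(n^2)$ bits per node
are sufficient, and in general necessary, for properties of $n$-node graphs.
Quantum certificates were introduced in 2021. Their advantage has rested on
chains of swap tests, whose cost grows quadratically with the distance to be
covered, and so it has not improved this worst-case bound.
We show that every graph property can be certified with $O(n\log n)$ qubits per
node and per edge, and that some properties require $\Omega(n\log n)$.
The upper bound comes from a test whose soundness does not decay with distance.
The same test certifies that any number of $N$-bit strings, stored anywhere in
the network, are equal, using $O(\sqrt N+\log n)$ qubits per node.
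Our protocols have perfect completeness, use unentangled honest certificates,
and are sound against entangled ones.
\end{abstract}

\maketitle

\section{Introduction}

Proof labeling schemes were introduced by Korman, Kutten and Peleg \cite{KKP} as
a distributed form of nondeterminism. An untrusted prover hands a certificate
to each node of a network, and each node then consults its neighbors and
accepts or rejects. If the network has the property in question, some choice of
certificates must satisfy all nodes. If it does not, some node must reject
whatever the certificates are.

Every property of connected $n$-node graphs can be certified with $O(n^2)$ bits
per node: each node receives a map of the whole graph, checks its own place in
it, and compares its copy with those of its neighbors \cite{KKP,GS}. G\"o\"os
and Suomela \cite{GS} proved that this is optimal. Having a nontrivial
automorphism requires $\Omega(n^2)$ bits, and non-$3$-colorability requires
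$\Omega(n^2/\log n)$ bits. Private randomness does not help if correct
instances must always be accepted, because accepting with probability one is
itself a deterministic local condition.

Fraigniaud, Le Gall, Nishimura and Paz \cite{FLNP} allowed the certificates and
the messages to be quantum, and so defined distributed quantum Merlin--Arthur
protocols. They studied the equality of $N$-bit strings held at distant nodes.
On a path of length $r$, their protocol uses $O(r^2\log N)$ qubits per node,
while classical protocols need $\Omega(N)$ bits already for constant $r$. The
prover places a quantum fingerprint \cite{BCWW} at each node, and adjacent
fingerprints are compared by swap tests. A dishonest prover can rotate one
fingerprint slowly into another along the path, so the tests have to be
repeated a number of times that grows with $r$. The approach was extended to
other tasks in \cite{LMN}. Hasegawa, Kundu and Nishimura \cite{HKN} obtained an
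advantage on long paths, with total certificate size $\tilde O(rN^{2/3})$, by
inserting relay nodes that receive the entire string. The largest certificate
in their protocol still has $N$ qubits.

When the diameter is of order $n$ and the string is an adjacency matrix, none
of these protocols improves on $n^2$. This leaves open whether quantum
certificates lower the worst-case cost of local certification, and what that
cost is. We determine it up to a constant factor.

\begin{mainresult}[Corollary~\ref{cor:universal} and Theorem~\ref{thm:lower}]
Every property of connected $n$-node graphs has a quantum certification
protocol of size $O(n\log n)$. Some property requires size $\Omega(n\log n)$.
\end{mainresult}

\begin{mainresult}[Theorem~\ref{thm:equality}]
In every network, the equality of any number of $N$-bit strings can be certified
with size $O(\sqrt N+\log n)$. On a path whose nodes know their positions, size
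$O(\sqrt N)$ suffices, whatever its length.
\end{mainresult}

\begin{mainresult}[Corollary~\ref{cor:circuits}]
A graph property with nondeterministic circuits of size $S$ can be certified
with size $O(S/n+\sqrt S+\log n)$.
\end{mainresult}

The first result gives a nearly quadratic advantage for the two properties
mentioned above. The second lowers the total size in \cite{HKN} to
$O(r\sqrt N)$ and needs no large relay certificates. We do not determine
whether $\sqrt N$ is optimal for equality, and the property in our lower bound
is not explicit.

The proof represents a square matrix $M$ over a small field by the uniform
superposition of the pairs $(r,Mr)$. This is a subspace state in the sense of
\cite{AC}, and a coherent version of Freivalds' fingerprint \cite{Fre}. A pair
of such states is unchanged when one register is added to the other, and we
test this invariance in place of invariance under a swap. In a suitable Fourier
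basis the additions act as in the East model \cite{JE,AD}, or as on one column
in the random walk on unitriangular matrices \cite{PS}. Those chains have a
relaxation time that is bounded independently of their length. We give a short
direct proof of the analogous estimate needed here, after splitting the tests
into two commuting layers as in the detectability lemma \cite{AALV}. The random
forwarding of registers is taken from \cite{FLNP}.

We now fix the model. A \emph{network} is a connected simple graph with
$n\ge2$ nodes, which carry distinct identifiers of $O(\log n)$ bits and possibly
classical inputs. Each node knows $n$, its input, its identifier and the
identifiers of its neighbors. The nodes share no randomness or entanglement in
advance. A \emph{graph property} is a class of connected graphs closed under
isomorphism. We write $[n]=\{1,\dots,n\}$.

\begin{definition*}
A \emph{protocol of size $k$} has three stages.
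\begin{enumerate}
\item The prover distributes an arbitrary joint state with $k$ qubits per node.
\item Each node applies a channel to its qubits. The output consists of a
private memory and one $k$-qubit message for each neighbor.
\item Each node measures its memory together with the messages it receives, and
accepts or rejects.
\end{enumerate}
The operations of a node may depend arbitrarily on what it knows. The network
accepts if all nodes accept. The protocol \emph{certifies} a property if each
network with the property accepts some state with probability at least $2/3$,
and each other network accepts every state with probability at most $1/3$. It
has \emph{perfect completeness} if $2/3$ can be replaced by $1$.
\end{definition*}

As for proof labeling schemes, the size bounds both the certificates and the
messages, and local computation is unrestricted.

Section~\ref{sec:condition} gives a condition under which a chain of tests has
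soundness independent of its length. Section~\ref{sec:states} constructs states
and tests that satisfy it. In Section~\ref{sec:upper} we run these tests on an
arbitrary network and prove the upper bounds. The lower bound is proved in
Section~\ref{sec:lower}. Appendix~\ref{app:tree} recalls the classical
certification of spanning trees.

\section{A sufficient condition for soundness}\label{sec:condition}

\subsection{Two layers of tests}

All projections are orthogonal, and operators on some tensor factors are
extended by the identity on the others.

\begin{setting}\label{set:chain}
Let $m\ge0$ and let $\cH_0,\dots,\cH_m$ be finite-dimensional Hilbert spaces.
We are given projections $\Pi_0$ on $\cH_0$, $\Pi_j$ on
$\cH_{j-1}\otimes\cH_j$ for $1\le j\le m$, and $\Pi_{m+1}$ on $\cH_m$. Suppose
that there are projections $E_j$ on $\cH_j$ such that, with the conventions
$E_{-1}=\one$ and $E_{m+1}=0$,
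\begin{enumerate}
\item[(a)] $\Pi_j$ commutes with $E_{j-1}E_j$ for $0\le j\le m$;
\item[(b)] $\|\Pi_jE_{j-1}(\one-E_j)\|\le1/3$ for $0\le j\le m+1$.
\end{enumerate}
\end{setting}

The $\Pi_j$ are the tests, and the $E_j$ appear only in the analysis. Tests
whose indices have the same parity act on disjoint factors. Hence
\[
\Pi^{(p)}:=\prod_{j\equiv p\ (\mathrm{mod}\ 2)}\Pi_j,\qquad p\in\{0,1\},
\]
are projections.

\begin{lemma}\label{lem:layers}
In Setting~\ref{set:chain}, for every unit vector
$\psi\in\cH_0\otimes\dots\otimes\cH_m$ there is $p\in\{0,1\}$ such that
$\|\Pi^{(p)}\psi\|^2\le8/9$.
\end{lemma}

\begin{proof}
For $0\le j\le m+1$ put
\[
P_j:=E_0\cdots E_{j-1}(\one-E_j).
\]
These projections are mutually orthogonal and sum to $\one$. Let $P^{(p)}$ be
the sum of those with $j\equiv p$.

Let $i<j$ both have parity $p$, and put $F=E_{i-1}E_i$. By (a), $F$ commutes
with $\Pi_i$. The other factors of $\Pi^{(p)}$ act on different spaces, so $F$
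commutes with $\Pi^{(p)}$. Since $FP_j=P_j$ and $P_iF=0$,
\[
P_i\Pi^{(p)}P_j=P_i\Pi^{(p)}FP_j=P_iF\Pi^{(p)}P_j=0.
\]
Thus the vectors $\Pi^{(p)}P_j\psi$ with $j\equiv p$ are mutually orthogonal.
For these $j$, condition (b) gives $\|\Pi^{(p)}P_j\|\le\|\Pi_jP_j\|\le1/3$.
Therefore
\[
\|\Pi^{(p)}P^{(p)}\psi\|^2=\sum_{j\equiv p}\|\Pi^{(p)}P_j\psi\|^2
\le\tfrac19\|P^{(p)}\psi\|^2.
\]
Choose $p$ so that $x:=\|P^{(p)}\psi\|\ge1/\sqrt2$. Then
\[
\|\Pi^{(p)}\psi\|\le\frac x3+\sqrt{1-x^2}\le\frac4{3\sqrt2},
\]
because the middle expression decreases on $[1/\sqrt2,1]$. Squaring proves the
claim.
\end{proof}

\subsection{Randomly selected tests}

Nodes without shared randomness cannot agree on a layer. The next statement
shows that they do not have to.

\begin{proposition}\label{prop:random}
In Setting~\ref{set:chain}, let $J$ be a random subset of $\{0,\dots,m+1\}$
that never contains two consecutive integers and contains each $j$ with
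probability at least $1/4$. Then
\[
\Big\|\,\mathbb E\prod_{j\in J}\Pi_j\Big\|\le\frac{35}{36}.
\]
\end{proposition}

\begin{proof}
Call this operator $R$. Each product in it is a product of commuting
projections. So $R\ge0$, and for each parity $p$,
\[
R\le R_p:=\mathbb E\prod_{j\in J,\ j\equiv p}\Pi_j.
\]
Diagonalize the $\Pi_j$ with $j\equiv p$ simultaneously. On a joint eigenspace
where some $\Pi_j$ vanishes, $R_p$ is a scalar not exceeding
$\Pr[j\notin J]\le3/4$. Hence $R\le\frac34\one+\frac14\Pi^{(p)}$ for both values
of $p$. By Lemma~\ref{lem:layers}, every unit vector satisfies
$\langle\psi,R\psi\rangle\le\frac34+\frac29=\frac{35}{36}$.
\end{proof}

\section{Construction and properties of the certificate states}
\label{sec:states}

\subsection{Matrix states and link tests}

Let $\F$ be the field with $11$ elements and fix an integer $a\ge1$. A
\emph{register} is a Hilbert space with orthonormal basis $\ket{r,s}$, where
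$r,s\in\F^a$. It fits into $8a$ qubits. For a matrix $M\in\F^{a\times a}$ put
\[
\ket M:=11^{-a/2}\sum_{r\in\F^a}\ket{r,Mr}.
\]
In particular, $\ket O$ denotes the state of the zero matrix $O$. For
$A\in\F^{a\times a}$ and $t\in\F$, define a unitary on two registers by
\[
U_A(t)\,\ket{r,s}\ket{r',s'}:=\ket{r,s}\,\ket{r'+tr,\ s'+t(s+Ar)}.
\]
The map $t\mapsto U_A(t)$ is a representation of the additive group of $\F$.
Consequently
\[
L_A:=\frac1{11}\sum_{t\in\F}U_A(t)
\]
is a projection. We call it the \emph{link test with offset $A$}.

\begin{lemma}\label{lem:complete}
For all matrices $M$ and $A$, we have $L_A\ket M\ket{M+A}=\ket M\ket{M+A}$.
\end{lemma}

\begin{proof}
The unitary $U_A(t)$ sends $\ket{r,Mr}\ket{r',(M+A)r'}$ to
\[
\ket{r,Mr}\,\ket{r'+tr,\,(M+A)(r'+tr)}.
\]
It therefore permutes the terms of the sum defining $\ket M\ket{M+A}$.
\end{proof}

\subsection{Moving translations across a link}

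For $w\in\F^a$ and a matrix $M$, define a unitary on one register by
\[
T_M(w)\ket{r,s}:=\ket{r+w,\ s+Mw}.
\]
It fixes $\ket M$, and its eleventh power is $\one$.

\begin{lemma}\label{lem:move}
Let $T=T_M(w)\otimes\one$ and $T'=\one\otimes T_{M+A}(w)$. For every $t\in\F$,
\[
U_A(t)\,T=T\,(T')^t\,U_A(t),\qquad U_A(t)\,T'=T'\,U_A(t).
\]
\end{lemma}

\begin{proof}
Both sides of the first identity send $\ket{r,s}\ket{r',s'}$ to
\[
\ket{r+w,\ s+Mw}\,\ket{r'+tr+tw,\ s'+t(s+Ar)+t(M+A)w}.
\]
The second identity holds because translations of the second register commute
with each other.
\end{proof}

\subsection{Inconsistent chains}

\begin{proposition}\label{prop:chain}
Consider registers $0,\dots,m$, matrices $M,M',A_1,\dots,A_m$, and the tests
\[
\Pi_0=\proj M,\qquad \Pi_j=L_{A_j}\quad(1\le j\le m),\qquad
\Pi_{m+1}=\proj{M'}.
\]
If $M+A_1+\dots+A_m\ne M'$, these tests satisfy the conditions of
Setting~\ref{set:chain}.
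\end{proposition}

\begin{proof}
Put $M_j=M+A_1+\dots+A_j$ for $0\le j\le m$, and choose $w$ with
$(M_m-M')w\ne0$. Let $T_j$ be $T_{M_j}(w)$ acting on register $j$, and let
\[
E_j:=\frac1{11}\sum_{t\in\F}T_j^t
\]
be the projection onto its fixed vectors.

\emph{Case 1: $j=0$.} Since $T_0$ fixes $\ket M$, we have
$\Pi_0E_0=E_0\Pi_0=\Pi_0$. This gives (a) and (b).

\emph{Case 2: $1\le j\le m$.} Put $\zeta=e^{2\pi i/11}$. For
$\alpha,\beta\in\F$, let $K_{\alpha,\beta}$ be the joint eigenspace on which
$T_{j-1}=\zeta^\alpha$ and $T_j=\zeta^\beta$. By Lemma~\ref{lem:move},
\[
U_{A_j}(t)\,K_{\alpha,\beta}=K_{\alpha-t\beta,\,\beta}.
\]
Each $U_{A_j}(t)$ thus preserves $K_{0,0}$, which is the range of $E_{j-1}E_j$.
This proves (a). The range of $Q:=E_{j-1}(\one-E_j)$ is the sum of the spaces
$K_{0,\beta}$ with $\beta\ne0$. For $t\ne0$ it is mapped into its orthogonal
complement, so $QU_{A_j}(t)Q=0$. Hence $Q\Pi_jQ=Q/11$, and
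$\|\Pi_jQ\|\le11^{-1/2}<1/3$.

\emph{Case 3: $j=m+1$.} The state $\ket{M'}$ is the uniform superposition over
the subspace $\{(r,M'r)\}$. For $t\ne0$, the vector $t(w,M_mw)$ lies outside
this subspace, so $\bra{M'}T_m^t\ket{M'}=0$. Therefore
$\|\Pi_{m+1}E_m\|^2=\bra{M'}E_m\ket{M'}=1/11$, which proves (b).
\end{proof}

\section{Proof of the upper bounds via tree traversals}\label{sec:upper}

\subsection{Certifying sums and equalities}

We use the classical \emph{tree labels} of Lemma~\ref{lem:tree}. They have
$O(\log n)$ bits and are checked in one round. Labels that pass all checks are
called \emph{valid}. Valid labels describe:
\begin{itemize}
\item a spanning tree, whose root $\rho$ the prover may choose freely;
\item a bijection $\iota$ from the nodes to $[n]$, with $\iota(\rho)=1$;
\item a partition of $[2e]$ into intervals $I_v$ of length $\deg v$, where $e$
is the number of edges.
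\end{itemize}
The root also learns $e$.

\begin{definition}\label{def:linear}
In a \emph{linear scheme} with parameters $(\lambda,N)$, the label of a node
consists of a tree label and $\lambda$ further bits. From what it knows, its
label and the labels of its neighbors, each node $v$ deterministically either
rejects or computes a vector $y_v\in\F^N$. A labeling is \emph{successful} if the
tree labels are valid, no node rejects, and
\[
\sum_v y_v=0.
\]
The scheme \emph{represents} the property of admitting a successful labeling.
\end{definition}

The sum is the only nonlocal condition in a linear scheme.

\begin{theorem}\label{thm:linear}
A property represented by a linear scheme with parameters $(\lambda,N)$ can be
certified with perfect completeness and size $O(\lambda+\sqrt N+\log n)$.
\end{theorem}

\begin{theorem}\label{thm:equality}
Fix $N$, and suppose that some of the nodes, called terminals, hold inputs in
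$\{0,1\}^N$. The property that all these inputs are equal can be certified with
perfect completeness and size $O(\sqrt N+\log n)$. If the network is a path
whose nodes know their positions, size $O(\sqrt N)$ suffices.
\end{theorem}

We first derive the consequences for graph properties.

\begin{corollary}\label{cor:universal}
Every graph property $\cP$ can be certified with perfect completeness and size
$O(n\log n)$.
\end{corollary}

\begin{proof}
We give a linear scheme with $\lambda=O(n\log n)$ and $N=n^2$. The additional
label of each node is a list of at most $n$ two-element subsets of $[n]$. The
root takes the union of the lists of its neighbors as the edge set of a graph
$G'$ on $[n]$, and rejects unless $G'\in\cP$.

For each node $v$, let $B_v$ be the $n\times n$ matrix whose row $\iota(v)$ is
the indicator of $\{\iota(u):u\text{ is adjacent to }v\}$ and whose other rows
vanish. Let $B'$ be the adjacency matrix of $G'$. Put $y_v=B_v$ for $v\ne\rho$
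and $y_\rho=B_\rho-B'$.

If the tree labels are valid, $\sum_vB_v$ is the adjacency matrix of the network
$G$ in the numbering $\iota$. Both it and $B'$ have entries in $\{0,1\}$. So
$\sum_vy_v=0$ over $\F$ exactly when $\iota$ is an isomorphism from $G$ to $G'$.
A successful labeling therefore implies $G\in\cP$.

Conversely, let $G\in\cP$ and choose a root of maximum degree $\Delta$. The graph
has at most $n\Delta/2$ edges. Their images under $\iota$ fit into the lists of
the $\Delta$ neighbors of the root, and this gives a successful labeling. Now
apply Theorem~\ref{thm:linear}.
\end{proof}

Only $O(n)$ qubits of each certificate in this protocol need to be quantum.

For efficiently checkable properties, the work of the root can be shared among
the nodes, in the spirit of the compilers for distributed interactive proofs in
\cite{NPY}. Consider graphs on $[n]$ with at most $\mu=\mu(n)$ edges. An
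\emph{encoding} of such a graph has $2\mu$ slots. It lists all ordered pairs of
adjacent vertices in some order, in binary, and fills the remaining slots with
zeros. Circuits have fan-in at most two, and their input and witness bits count
as gates.

\begin{corollary}\label{cor:circuits}
Let $\cP$ be a graph property whose $n$-node members have at most $\mu$ edges.
Suppose that a nondeterministic Boolean circuit with $S=S(n)$ gates accepts an
encoding of a connected graph on $[n]$ exactly when the graph lies in $\cP$. Then
$\cP$ can be certified with perfect completeness and size
$O(S/n+\sqrt S+\log n)$.
\end{corollary}

\begin{proof}
Divide the gates other than the input bits into $n$ fixed blocks of at most
$\lceil S/n\rceil$ gates. Node $v$ is responsible for block $\iota(v)$, and its
additional label states the values entering and leaving each gate of that
block. It rejects if these values violate a gate, or if it holds the output gate
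and the output is $0$. The root rejects if $e>\mu$.

Node $v$ is also responsible for the input slots in $I_v$. It fills them with the
pairs $(\iota(v),\iota(u))$, where $u$ runs over its neighbors. If the tree labels
are valid and $e\le\mu$, these slots, followed by zeros, encode the network.

The vectors $y_v$ have one coordinate for each wire, so $N\le2S$. In that
coordinate, the node responsible for the source of the wire adds the value
leaving it. The node responsible for its target subtracts the value stated to
enter there. An unused input slot contributes $0$, which is its correct value.
Thus $\sum_vy_v=0$ exactly when the two ends of every wire agree. A successful
labeling exists exactly when $e\le\mu$ and the circuit has an accepting
computation. Apply Theorem~\ref{thm:linear} with $\lambda=O(1+S/n)$.
\end{proof}

\begin{example}
Certifying that a tree has an automorphism without fixed points takes
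$\Theta(n)$ classical bits \cite{GS}. A circuit can guess the permutation and
check it using sorting networks \cite{Bat}, with $n(\log n)^{O(1)}$ gates.
Corollary~\ref{cor:circuits}, with $\mu=n-1$, gives a quantum protocol of size
$\sqrt n\,(\log n)^{O(1)}$.
\end{example}

\subsection{Sketch of the proof of Theorem~\ref{thm:linear}}

View the vectors $y_v$ as square matrices of side about $\sqrt N$. On a path, the
prover supplies the states of the partial sums of these matrices. Each node
checks, by a link test with offset $y_v$, that the partial sum changes correctly
at its position. The two ends check that the first and last sums are zero. If
the total is not zero, Propositions~\ref{prop:chain} and~\ref{prop:random} give a
constant probability of rejection.

On a general network we follow a depth-first traversal of the spanning tree. A
node of high degree is visited many times and cannot store a register for each
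visit. We therefore store two registers at every node and let the children
lend theirs to the parent.

\subsection{Proof of Theorems~\ref{thm:linear} and~\ref{thm:equality}}

Put $a=\lceil\sqrt N\rceil$, and identify $\F^N$ with a subspace of
$\F^{a\times a}$ by padding with zeros.

\medskip\noindent\textbf{Step 1. The certificates.}
The certificate of node $v$ consists of a classical label and two registers
$v^-$ and $v^+$. In Theorem~\ref{thm:equality} the label is just a tree label.
The node measures its label in the computational basis and sends the result to
all neighbors. It also measures whether the qubits storing each register lie in
the subspace that represents it, and rejects if they do not. After the round of
communication it performs all the classical checks.

To prove soundness we condition on the outcomes of these initial measurements.
If a check on them fails, the network rejects. We may therefore assume that the
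labels are fixed and pass all local checks, and that the registers are in an
arbitrary joint state.

\medskip\noindent\textbf{Step 2. The chain.}
Let $c_1,\dots,c_b$ be the children of $v$, ordered by identifier. Define a list
of registers recursively by
\[
W(v):=v^-,\ W(c_1),\ \dots,\ W(c_b),\ v^+ .
\]
The list $W(\rho)$ contains each of the $2n$ registers once. A \emph{link} is a
pair of consecutive registers in it. Node $v$ \emph{owns} the links
\[
(v^-,c_1^-),\ (c_1^+,c_2^-),\ \dots,\ (c_{b-1}^+,c_b^-),\ (c_b^+,v^+),
\]
or the single link $(v^-,v^+)$ if it is a leaf. Every link has exactly one owner.
The link that begins with $v^-$ is the \emph{first link} of $v$.

Each register of a node $v\ne\rho$ belongs to one link owned by $v$ and one
owned by its parent. The registers $\rho^-$ and $\rho^+$ are the ends of the
list, and each belongs to one link, owned by $\rho$.

\medskip\noindent\textbf{Step 3. Selecting the tests.}
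By independent fair coins, each node marks each of its two registers
\emph{stay} or \emph{up}. A node other than the root sends its marks, and its
registers marked \emph{up}, to its parent. Unused message qubits are left blank.
The root sets aside its registers marked \emph{up} for tests at the ends of the
list.

A link owned by $v$ is \emph{selected} if those of its registers that belong to
$v$ are marked \emph{stay} and those that belong to children are marked
\emph{up}. In that case $v$ holds both registers after the round of
communication. An end of the list is selected if its register is marked
\emph{up}.

Each link is selected with probability $1/4$ and each end with probability
$1/2$. No register belongs to two selected links or ends. Each node measures the
tests assigned below to its selected links and ends, and rejects if one of them
fails. For fixed coins, the acceptance operator is thus the product of the
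selected tests. These measurements come after the communication, so they may
depend on the labels of the neighbors.

\medskip\noindent\textbf{Step 4. Linear schemes.}
Assign the test $L_{y_v}$ to the first link of each node $v$, the test $L_O$ to
all other links, and $\proj O$ to both ends. Number the registers
$0,\dots,2n-1$, and let $A_1,\dots,A_{2n-1}$ be the offsets in order. Their sum is
$\sum_vy_v$.

If the network has the property, the prover chooses a successful labeling and
puts register $j$ in the state $\ket{A_1+\dots+A_j}$. Both end registers are then
in the state $\ket O$, and all link tests pass by Lemma~\ref{lem:complete}.

If the network does not have the property, every labeling that passes the local
checks has $\sum_vy_v\ne0$. Proposition~\ref{prop:chain} applies with $M=M'=O$.
By Proposition~\ref{prop:random}, the acceptance operator averaged over the coins
has norm at most $35/36$.

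\medskip\noindent\textbf{Step 5. Equality.}
Write the input of a terminal $v$ as a matrix $X_v$. Assign the test
$\proj{X_v}\otimes\proj{X_v}$ to the first link of each terminal $v$, and the test
$L_O$ to all other links. The ends are not tested. If all inputs equal $X$, every
test passes when all registers are in the state $\ket X$.

Otherwise, order the terminals by the positions of their first links. There are
two consecutive terminals $u,v$ with $X_u\ne X_v$. Consider the part of the list
from the second register of the first link of $u$ to the register $v^-$. It
contains at least one register, and all links inside it carry the test $L_O$.

Keep only these internal tests and the tests on the first links of $u$ and $v$.
Replace the latter two by their factors $\proj{X_u}$ and $\proj{X_v}$ on the end
registers of this part. Since the selected tests act on disjoint registers, this
can only increase the acceptance operator. Propositions~\ref{prop:chain}
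and~\ref{prop:random}, with $M=X_u$ and $M'=X_v$, again bound its average by
$35/36$ in norm.

\medskip\noindent\textbf{Step 6. Repetition.}
Run $40$ copies of the quantum part in parallel, with independent coins and the
same labels. If $R$ is the averaged acceptance operator of one copy, that of the
repeated protocol is $R^{\otimes40}$. On a network without the property,
\[
\|R^{\otimes40}\|=\|R\|^{40}\le(35/36)^{40}<1/3.
\]
This bounds the acceptance probability of every state, including states
entangled across nodes and copies. Completeness remains perfect.

Each certificate and each message contains one label, at most $80$ registers of
$8a$ qubits, and $O(1)$ marks. This gives the stated sizes. On a path whose nodes
know their positions, the tree is known in advance and no labels are needed for
equality. Both theorems follow. \qed

\begin{remark}
With $O(\log(1/\varepsilon))$ copies, the soundness error is at most
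$\varepsilon$. The honest certificates are always products of classical labels
and of the stabilizer states $\ket M$.
\end{remark}

\section{Proof of the lower bound via counting}\label{sec:lower}

We use a counting argument in the style of Shannon \cite{Sha}.

\begin{theorem}\label{thm:lower}
There is a graph property, all of whose members have maximum degree at most
three, that for all sufficiently large $n$ cannot be certified on $n$-node
networks with size at most $\frac1{30}n\log_2n$.
\end{theorem}

\begin{proof}
\textbf{Step 1. Counting graphs.}
Put $h=\lfloor(n-1)/2\rfloor$. For a permutation $\pi$ of $[h]$, let $G_\pi$ be
the path $1,2,\dots,n$ together with the edges $\{i,h+1+\pi(i)\}$ for $i\in[h]$.
It is a connected simple graph of maximum degree at most three.

An isomorphism from $G_\pi$ to a fixed graph $G$ sends $1,\dots,n$ to the vertex
sequence of a Hamiltonian path of $G$, and this sequence determines $\pi$. There
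are at most $n3^n$ such sequences. The graphs $G_\pi$ therefore represent at least
\[
\frac{h!}{n3^n}=2^{(1/2-o(1))\,n\log_2n}
\]
isomorphism classes. Let $\mathcal G_n$ contain one $G_\pi$ from each class, with
the vertex numbers as identifiers.

\medskip\noindent\textbf{Step 2. Describing protocols.}
Let $k=\lfloor\frac1{30}n\log_2n\rfloor$. Smaller protocols can be padded to size
$k$. In the networks of $\mathcal G_n$, the initial knowledge of a node takes at
most $n^4$ values. Fix one of them.

By Stinespring dilation, with the environment kept in the memory, the channel of
the node may be taken to be an isometry $V$. Its input has dimension $2^k$, and
its outgoing messages have total dimension at most $2^{3k}$. So $V$ uses only a
subspace of the memory of dimension at most $2^{4k}$. Compressing the final
measurement to this subspace, and padding if necessary, we may assume that the
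memory has dimension $2^{4k}$. The accepting measurement operator $D$ then acts
in dimension at most $2^{7k}$. Both $V$ and $D$ are contractions with at most
$2^{14k}$ entries.

On $\mathcal G_n$, a protocol is therefore described by at most $4n^42^{14k}$ real
numbers in $[-1,1]$. Its largest acceptance probability on $G$ is the norm of
\[
R_G=\Big(\bigotimes_vV_v\Big)^{*}\,\Sigma_G^*\,\Big(\bigotimes_vD_v\Big)\,
\Sigma_G\,\Big(\bigotimes_vV_v\Big),
\]
where the permutation $\Sigma_G$ of tensor factors delivers the messages.

\medskip\noindent\textbf{Step 3. Counting protocols.}
Divide $[-1,1]$ into $40n2^{7k}$ intervals of equal length. Say that two protocols
have the same \emph{type} if each pair of corresponding parameters lies in the
same interval. Their corresponding matrices then differ by less than $1/(10n)$ in
Hilbert--Schmidt norm, and hence in operator norm. Replacing the $3n$ factors
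$V_v^*$, $D_v$, $V_v$ one at a time shows that their operators $R_G$ differ by at
most $3/10<1/3$.

It follows that two protocols of the same type cannot certify different subsets
of $\mathcal G_n$. The binary logarithm of the number of types is at most
\[
4n^42^{14k}\log_2\big(40n2^{7k}\big)=2^{(7/15+o(1))\,n\log_2n}.
\]
For large $n$ this is smaller than $|\mathcal G_n|$. So some subset
$\cP_n\subseteq\mathcal G_n$ is not certified by any protocol of size $k$. The
closure of $\bigcup_n\cP_n$ under isomorphism is the required property.
\end{proof}

\appendix

\section{Spanning trees and numberings}\label{app:tree}

The following construction is standard; see \cite{KKP,GS}.

\begin{lemma}\label{lem:tree}
There are labels of $O(\log n)$ bits, and deterministic checks that use only the
knowledge of a node and the labels of that node and its neighbors, with the
following properties.
\begin{enumerate}
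\item If all checks pass, the labels describe a spanning tree with a root $\rho$,
a bijection $\iota$ from the nodes to $[n]$ with $\iota(\rho)=1$, and a partition
of $[2e]$ into intervals $I_v$ of length $\deg v$. Here $e$ is the number of
edges, and the label of the root determines it.
\item For every choice of root, there are labels for which all checks pass.
\end{enumerate}
\end{lemma}

\begin{proof}
The label of $v$ contains the identifier of the root, a nonnegative depth and,
if the depth is positive, the identifier of a parent. Neighbors check that they
name the same root. A node of depth zero checks that it is this root. Every other
node checks that its parent is a neighbor whose depth is smaller by one. If all
checks pass, following parents always leads to a node of depth zero, and there is
only one such node. So the parent relation defines a spanning tree.

Let $\omega$ be either of the weight functions $\omega(v)=1$ and
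$\omega(v)=\deg v$. For each of them, the label contains two more positive
integers $f(v)$ and $g(v)$. A node $v$ with children $c_1,\dots,c_b$, ordered by
identifier, checks that
\[
g(v)=\omega(v)+\sum_{i=1}^bg(c_i),\qquad
f(c_i)=f(v)+\omega(v)+\sum_{l<i}g(c_l).
\]
The root also checks that $f(\rho)=1$. By induction from the leaves, $g(v)$ is the
total weight of the subtree of $v$. By the same induction, the intervals
$[f(u),f(u)+\omega(u))$, for $u$ in that subtree, partition $[f(v),f(v)+g(v))$.
The first weight function gives $\iota=f$. The second gives the intervals $I_v$
and $g(\rho)=2e$.

Conversely, any rooted spanning tree determines values that satisfy these
equations, and all of them are at most $n^2$.
\end{proof}

\end{document}
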